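# Omitted Variable Bias at Any Horizon: An Information Bound for Counterfactual Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far omitted variables can move the counterfactual distribution of a sequential policy. Let $A$ and $B$ be the Shannon information that they carry about decisions and about transitions, and let $S$ be an observable measure of the distance between the policy and current practice. The total variation error of the g-formula is at most $2S\sqrt{AB}+7S^2A$. The constants do not depend on the horizon, the omitted variables may have arbitrary memory, and no overlap is required conditional on them. With $B$ and the bound both capped at one, this order is attained at every observed distribution in a broad class. The same inequality controls the bias of debiased machine learning. It yields bounds for quantiles, nonlinear moment models and optimal values in dynamic programming.

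## 1. Introduction

Many causal questions concern a sequence of decisions. Physicians revise treatments, and firms reset prices, using information that the analyst does not see. The standard estimand for the effect of a new policy is the g-formula (Robins, 1986). It is correct when the recorded history contains every confounder at every date.

For linear functionals of one regression, Chernozhukov, Cinelli, Newey, Sharma and Syrgkanis (2026, henceforth CCNSS) give a general account of what omitted variables do. The bias is the covariance of a regression error and a weighting error. It is therefore bounded by the product of an observable scale and two measures of average explanatory power. They leave nonlinear parameters and policy values in dynamic programming as open directions.

We bound the error in the whole counterfactual law of the trajectory, which treats many nonlinear parameters at once. Explanatory power is measured by gains in average log-likelihood: $A$ for the decisions and $B$ for the transitions. Under overlap and nondegeneracy conditions on the observed data, the largest possible error in total variation is of order

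$$\min\Big\{1,\ S\sqrt{A\min(B,1)}+S^2A\Big\}.\tag{1}$$

Three features of (1) matter in practice.

First, the error is of second order in the strength of confounding. It is linear in $(A,B)$, whereas Pinsker's inequality gives a square root.

Second, one-step weights add rather than multiply. For a deterministic regime with $T$ decisions, the variance of the inverse probability weight grows exponentially in $T$, but $S^2$ grows linearly. For policies close to current practice, $S$ stays bounded.

Third, the product formula needs the extra term $S^2A$. We exhibit a binary confounder that explains at most $18/T^2$ of the variance of each decision, none of the variance of the intermediate states, and at most $2^{-T/2}$ of the variance of a binary outcome. All propensities lie in $[1/4,3/4]$. The bias is nevertheless at least $1/32$.

The main inequality also applies when the analyst's model is estimated or misspecified. We use this to obtain inference under a log-loss condition that does not involve $T$.

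### Related Literature

The closest work is CCNSS, which builds on Cinelli and Hazlett (2020) and was extended to instrumental variable estimands by Yen (2026). For one decision, Assaad et al. (2021) give product bounds through Hölder's inequality. Also for one decision, Shu (2021), Jin, Ren and Zhou (2022), Jiang, Wei and Kocaoglu (2023), and Jung and Kang (2026) give bounds based on information, entropy or divergences.

Sequential sensitivity analysis has mostly used worst-case restrictions on treatment odds. Kallus and Zhou (2020) and Bruns-Smith (2021) treat memoryless confounders, and Namkoong et al. (2020) concentrate on one confounded decision. Tan (2025) treats longitudinal marginal sensitivity models. Kausik et al. (2022) obtain errors polynomial in the horizon for memoryless confounders, and show that Markov estimators can fail completely when confounders have memory. We condition on the full observed history and restrict only averages. To our knowledge, neither the upper bound in (1) nor its converse was known.

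Several tools are borrowed. Lemma 1 is the familiar remainder of the sequential doubly robust score (Bang and Robins, 2005; Jiang and Li, 2016; Chernozhukov et al., 2022). Our potential argument follows the Bellman function method of harmonic analysis (Nazarov, Treil and Volberg, 1999). The lower bounds describe a confounder through its posterior martingale, as in Aumann and Maschler (1995). Foster, Block and Misra (2024) prove first-order, horizon-free log-loss bounds for imitation learning.

### Overview of the paper

Section 2 gives a simple bound suited to deterministic regimes. Section 3 states the general bound and its converse. Section 4 covers inference, Section 5 covers dynamic programming, and Section 6 concludes. Proofs are in the Appendix.

### Notation

All spaces are standard Borel. We write $\mu\varphi=\int\varphi\,d\mu$ for measures and kernels, and $\|\varphi\|_\mu^2=\mu\varphi^2$. The distance $\mathrm{TV}(\mu,\mu')$ is the supremum of $|\mu\varphi-\mu'\varphi|$ over $0\le\varphi\le1$. The Hellinger distance is given by $h^2(\mu,\mu')=\int(\sqrt{d\mu}-\sqrt{d\mu'})^2$. Relative entropy is $\mathrm{KL}$, and $\mathrm{kl}(x,y)$ is its value for Bernoulli laws with means $x$ and $y$. We set $0\cdot\infty=0$.

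## 2. Warm-Up: Omitted Variable Bias and Cumulative Imbalance

### 2.1 Problem set-up

At date $t=1,\dots,T$ there is an observed state $X_t$, an omitted variable $U_t$ and a decision $D_t$. The long and short histories are

$$F_t=(X_1,U_1,D_1,\dots,X_t,U_t),\qquad H_t=(X_1,D_1,\dots,X_t).$$

We observe $Z=H_{T+1}$.

The *long model* consists of a law for $F_1$ and three kernels at each date:

- the decision kernel $p_t(\cdot\mid F_t)$;
- the transition kernel $f_t(\cdot\mid F_t,D_t)$ for $X_{t+1}$;
- an arbitrary kernel for $U_{t+1}$ given $(F_t,D_t,X_{t+1})$.

They generate the law $P$, with expectation $E$. A policy is a sequence of kernels $\pi_t(\cdot\mid H_t)$. The counterfactual law $Q$ is the law of $Z$ when each $p_t$ is replaced by $\pi_t$. This expresses sequential ignorability given the long history.

The *short model* consists of the observed conditional laws $p_t^s(\cdot\mid H_t)$ and $f_t^s(\cdot\mid H_t,D_t)$. The g-formula law $Q_s$ is generated by the law of $X_1$ and the kernels $\pi_t,f_t^s$. We assume $\pi_t\ll p_t^s$ and put

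$$\alpha_t=\frac{d\pi_t}{dp_t^s}(D_t\mid H_t),\qquad W_t=\alpha_1\cdots\alpha_t,\qquad W_0=1.$$

Fix a function $Y$ of $Z$ with values in $[0,1]$. The long and short parameters are $\theta=QY$ and $\theta_s=Q_sY$.

Define regressions backward from $V_{T+1}=V_{T+1}^s=Y$. Let $g_t(F_t,D_t)$ be the integral of $V_{t+1}$ over $(X_{t+1},U_{t+1})$ in the long model, and set

$$g_t^s=f_t^sV_{t+1}^s,\qquad V_t=\pi_tg_t,\qquad V_t^s=\pi_tg_t^s.$$

Then $\theta=EV_1$ and $\theta_s=EV_1^s$.

### 2.2 Omitted variable bias for the g-formula

**Lemma 1 (OVB formula).**

$$\theta-\theta_s=\sum_{t=1}^TE\Big[W_{t-1}\int\alpha_t\,(g_t-g_t^s)\,d(p_t^s-p_t)\Big].\tag{2}$$

For $T=1$ this is the covariance formula of CCNSS, whenever their long Riesz representer exists. For $T>1$ it does not immediately give a usable bound. The error $g_t-g_t^s$ depends on how the omitted variables evolve *after the intervention*, while explanatory power is a property of the observational regime.

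**Definition 1 (Explanatory power).** Put

$$a_t=E[W_{t-1}\mathrm{KL}(p_t\|p_t^s)],\qquad b_t=E[W_t\,\mathrm{KL}(f_t\|f_t^s)],$$

and let $A=\sum_ta_t$ and $B=\sum_tb_t$.

The number $a_t$ is the mutual information between $U_{1:t}$ and $D_t$ given $H_t$, with $H_t$ averaged over the identified law $Q_s$. Similarly, $b_t$ is the information between $U_{1:t}$ and $X_{t+1}$ given $(H_t,D_t)$. For jointly Gaussian variables with a scalar response, conditional information equals $-\frac12\log(1-R^2)$, where $R^2$ is the partial $R^2$ (see Kent, 1983). Both parameters can be benchmarked by the loss in weighted log-likelihood from dropping an observed covariate.

We also measure the imbalance that decision $t$ creates:

$$h_t^2=E_{Q_s}\,h^2\big(P_{U_{1:t}\mid H_t},\,P_{U_{1:t}\mid H_t,D_t}\big),\qquad \Lambda=\sum_th_t.$$

If $\alpha_t\le w$, then $h_t^2\le wa_t$, because $h^2\le\mathrm{KL}$.

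**Theorem 1 (OVB and cumulative imbalance).** For every long model, policy and horizon,

$$\mathrm{TV}(Q,Q_s)\le\sqrt2\,\Lambda\sqrt B+\sqrt2\,\Lambda^2.$$

The coefficient of $\Lambda\sqrt B$ cannot be reduced, whatever constant multiplies $\Lambda^2$.

### 2.3 Making sense of the bound

The first term is a product of a treatment factor and an outcome factor, as in the static theory. The second comes from types that selection gradually removes from the relevant histories. Such types explain almost nothing in the data, but the intervention brings them back.

Theorem 1 allows all imbalances to point in the same direction. This can happen under a deterministic regime. Under a policy close to current practice they largely cancel, and the next section accounts for this.

## 3. Main Results: Omitted Variable Bias at Any Horizon

### 3.1 Problem set-up

From now on $p_t^s$ and $f_t^s$ may be *any* kernels that depend only on the observed history, such as the output of a learner. We call the short model *exact* if they are the true observed conditional laws. The definitions of $\alpha_t,W_t,g_t^s,V_t^s,A$ and $B$ are unchanged. Thus $A$ and $B$ are weighted excess log losses relative to an oracle who sees the omitted variables.

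The short parameter is now the mean of the doubly robust score:

$$\theta_s=E\Big[V_1^s+\sum_{t=1}^TW_t(V_{t+1}^s-g_t^s)\Big].\tag{3}$$

For the exact model this equals $Q_sY$. Formula (2) remains valid under the following condition.

**Assumption 1 (One-step overlap).** Let $k_t(H_t)=\mathrm{Var}_{p_t^s}(\alpha_t)$. Along every observed history, $\alpha_t\le w$ for all $t$, and $\sum_tk_t\le K$.

The assumption involves only the short model and the policy. Necessarily $w\ge1$ and $k_t\le w-1$. Define the scale

$$S=\sqrt K+2\sqrt w.$$

### 3.2 Omitted variable bias for counterfactual laws

**Theorem 2 (OVB, general case).** Let Assumption 1 hold, and let $A$ and $B$ be finite.

(a) For every $Y$ with values in $[0,1]$,

$$|\theta-\theta_s|\le2S\sqrt{AB}+7S^2A.$$

(b) For each $\eta\in(0,1)$ there is a constant $C_\eta$, depending only on $\eta$, such that $|\theta-\theta_s|\le\eta^{-1}S\sqrt{AB}+C_\eta S^2A$. No bound of this form holds with leading coefficient below one.

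(c) If the short model is exact, then, even when $B=\infty$,

$$\mathrm{TV}(Q,Q_s)\le2S\sqrt{A\min(B,1)}+7S^2A.$$

The proof follows the potential $\mathrm{kl}(V_t,V_t^s)$ through time. At a transition, the chain rule charges its change to $b_t$. At a decision, its convexity pays for the part of (2) that fluctuates with the action. A slowly increasing weight on the potential pays for the systematic part.

### 3.3 Sharpness

The converse holds at each observed distribution that meets three conditions.

**Theorem 3 (Sharpness).** Fix a law of $Z$, its exact short model, a policy with $\alpha_t\le w$, and a binary $Y$. Suppose that, for some $\delta\in(0,1/2]$ and $K_0\ge0$, along every history:

(i) $g_T^s\in[\delta,1-\delta]$;

(ii) some measurably chosen set of actions $\mathcal S(H_T)$ has $p_T^s(\mathcal S\mid H_T)\in[\delta,1-\delta]$;

(iii) $\sum_{t<T}k_t\ge K_0$.

Then, for all $A_0,B_0>0$, there is a long model with this law of $Z$, with $A\le A_0$ and $B\le B_0$, such that

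$$\theta-\theta_s\ge c\min\Big\{1,\ \sqrt{(1+K_0)A_0\min(B_0,1)}+(1+K_0)A_0\Big\}.$$

Here $c>0$ depends only on $(w,\delta)$. The same holds for $\theta_s-\theta$. The omitted variable can be taken binary and constant in time, with each $p_t$ equivalent to $p_t^s$.

Whenever $1+K_0$ and $1+K$ are comparable, Theorems 2 and 3 show that the radius of the identified set around $Q_s$ has order (1). The implied constants do not depend on $T$.

### 3.4 Making sense of the bound

The horizon affects the scale only through the cumulative departure from current practice.

| Policy | $S^2$ |
|---|---|
| Deterministic regime, with propensities bounded away from 0 and 1 | $\asymp T$ |
| Each action probability multiplied by $1+O(r)$, with $r\le1$ | $O(1+Tr^2)$ |
| Treatment starts with probability $O(1/T)$ per period, and the policy multiplies this by a constant | $O(1)$ |

In the last case, refining the time grid leaves Theorem 2 stable when $A$ and $B$ stay bounded. The quantity $\Lambda$ in Theorem 1 can grow like $\sqrt T$.

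### 3.5 Nonlinear parameters

Let $\Delta$ be the bound in Theorem 1 or Theorem 2(c). The following statements are immediate from the definition of total variation.

**Corollary 1.** Simultaneously over all outcomes and moment functions:

(a) For $\Delta<u<1-\Delta$, the $u$-quantile of any real outcome under $Q$ lies between its $(u-\Delta)$- and $(u+\Delta)$-quantiles under $Q_s$.

(b) If $Q\rho(\cdot,\beta)=0$ and $\rho(\cdot,\beta)$ takes values in an interval of length one, then $|Q_s\rho(\cdot,\beta)|\le\Delta$.

No linearization or rank condition is used. Taking $D_t$ to be a possibly confounded instrument, part (b) covers instrumental variable models with bounded moment functions, including quantile models.

## 4. Statistical Inference Under Omitted Variable Bias

Given hypotheses on the omitted variables, it remains to estimate $\theta_s=Q_sY$ for the exact short model.

Fit kernels $(\hat p_t,\hat f_t)$ on a training sample, and use hats for the quantities they define. Let $\hat P$ be the law of $Z$ generated by these kernels and the true law of $X_1$. The total excess log loss is $\varepsilon=\mathrm{KL}(P_Z\|\hat P)$.

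Suppose that the fitted model satisfies Assumption 1 with scale $\hat S$, and that $\hat W_t\le\bar W$ along all histories. Define

$$\psi=\hat V_1+\Big[\sum_t\hat W_t(\hat V_{t+1}-\hat g_t)\Big]_{L_n},\qquad L_n=\bar W\big(2\lceil\log_4n\rceil+1\big),$$

where $[\,\cdot\,]_{L_n}$ clips to $[-L_n,L_n]$. Let $\hat\theta_s$ and $\hat\sigma^2$ be the sample mean and variance of $\psi$ over $n$ new independent trajectories.

**Theorem 4 (DML at any horizon).** Conditionally on the training sample,

$$|E\psi-\theta_s|\le8\hat S^2\bar W\varepsilon+\frac{3\bar W}n,\qquad \mathrm{sd}(\psi)\le\sqrt{\bar W}+L_n\sqrt\varepsilon.$$

Now let the model, policy and horizon vary arbitrarily with $n$. Suppose $\hat S$ and $\bar W$ are bounded, the conditional variance of $\psi$ is bounded away from zero, and $\varepsilon=o_P(n^{-1/2})$. Then

$$\sqrt n(\hat\theta_s-\theta_s)/\hat\sigma\rightsquigarrow N(0,1).$$

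Consequently, if $|\theta-\theta_s|\le\Delta$, each endpoint of $\hat\theta_s\pm(\Delta+z\hat\sigma/\sqrt n)$ is a one-sided confidence bound for $\theta$ with asymptotic level at least $\Phi(z)$.

Excess log loss is a squared error, so the rate condition is the analogue of the usual $n^{-1/4}$ requirement (Chernozhukov et al., 2018). It is imposed once, on the whole trajectory. The cumulative weight $\bar W$ enters the estimation error but not Theorems 1 and 2.

## 5. Omitted State Variables in Dynamic Programming

In stationary problems it is natural to restrict information per period. We use the exact short model throughout this section.

**Theorem 5 (Dependence on the horizon).** Suppose $\alpha_t\le w$, $a_t\le a$ and $b_t\le b$ for all $t$. Then

$$\mathrm{TV}(Q,Q_s)\le\sqrt2\,\big(T^{3/2}\sqrt{wab}+T^2wa\big).\tag{4}$$

For $w=2$, $T\ge2$ and $a,b>0$, the supremum of $\mathrm{TV}(Q,Q_s)$ over all such models and policies is within universal constant factors of

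$$\min\big\{1,\ T\sqrt a\,\min(1,\sqrt{Tb})+T^2a\big\}.$$

Errors of constant size therefore become possible at a horizon of order $a^{-1/2}$, and not earlier. This threshold does not depend on $b$.

Consider now rewards $r_t(H_{t+1})\in[0,1]$ and the discounted return $(1-\gamma)\sum_{t\ge1}\gamma^{t-1}r_t$. Put $\bar T=1/(1-\gamma)$. The discount weights form a distribution with mean $\bar T$ and second moment at most $2\bar T^2$. Applying (4) to each reward bounds the bias of the policy value by

$$\Delta_\gamma=2\bar T^{3/2}\sqrt{wab}+3\bar T^2wa.$$

Suppose the restrictions hold for every policy in a class. They hold for all policies based on the observed history if actions are finite, every observed propensity is at least $1/w$, and the information bounds hold at each history. Then the optimal value of the short dynamic program is within $\Delta_\gamma$ of the true optimum over the class. Any policy that solves the short program has true regret at most $2\Delta_\gamma$.

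## 6. Conclusion

Two log-likelihood gains and one observable scale determine the order of omitted variable bias for a counterfactual law, at any horizon.

The results have limits. Theorem 3 is sharp up to constants and does not give exact endpoints of identified sets. We do not bound means of unbounded outcomes, for which the variance-based bounds of CCNSS remain the natural static tool. Nor do we cover parameters defined conditionally on the omitted variables, such as averages of long conditional quantiles, since these are not functionals of $Q$.

## Appendix A. Preliminaries

We use the following standard facts. For (P2)–(P4), see Boucheron, Lugosi and Massart (2013, Chapters 2 and 4).

**(P1)** $2(x-y)^2\le\mathrm{kl}(x,y)\le(x-y)^2/\{y(1-y)\}$, and $h^2\le\mathrm{KL}$.

**(P2)** For $x,z>0$, $\ x\log(x/z)-x+z\ge3(x-z)^2/(2x+4z)$.

**(P3)** For bounded $\varphi$, $\ \mu\varphi\le\mathrm{KL}(\mu\|\mu')+\log\mu'e^\varphi$.

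**(P4)** If $E\xi=0$, $\xi\le m$ and $\lambda>m/3$, then $\lambda\log Ee^{\xi/\lambda}\le E\xi^2/\{2(\lambda-m/3)\}$.

The Cauchy–Schwarz and triangle inequalities, applied to square roots of densities, give

**(P5)** $|\mu\varphi-\mu'\varphi|\le h(\mu,\mu')(\|\varphi\|_\mu+\|\varphi\|_{\mu'})$, and $\|\varphi\|_\mu\le\|\varphi\|_{\mu'}+h(\mu,\mu')\sup|\varphi|$.

Finally, for functions $V,V'$ with values in $[0,1]$,

**(P6)** $\mathrm{kl}(\mu V,\mu'V')\le\mathrm{KL}(\mu\|\mu')+\mu\,\mathrm{kl}(V,V')$.

To see (P6), append a Bernoulli variable with conditional mean $V$ under $\mu$ and $V'$ under $\mu'$. Then use the chain rule and data processing.

At a transition we apply (P6) to two laws of $(X_{t+1},U_{t+1})$. They draw $X_{t+1}$ from $f_t$ and $f_t^s$ respectively, and then use the same kernel for $U_{t+1}$. Their relative entropy is $\mathrm{KL}(f_t\|f_t^s)$.

## Appendix B. Deferred Proofs

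### B.1 Proof of Lemma 1

We use definition (3), which covers both sections. Since $E[V_{t+1}\mid F_t,D_t]=g_t$,

$$\theta=E\Big[V_1+\sum_tW_t(V_{t+1}-g_t)\Big].$$

Subtract (3), shift the index and use $V_{T+1}=V_{T+1}^s$. This gives $\theta-\theta_s=\sum_td_t$, where

$$d_t=E[W_{t-1}(V_t-V_t^s)]-E[W_t(g_t-g_t^s)].\tag{5}$$

Now $V_t-V_t^s=p_t^s[\alpha_t(g_t-g_t^s)]$. Conditioning the second expectation on $F_t$ yields (2). ∎

### B.2 Proof of Theorem 1

Define a truncated divergence on $[0,1]^2$:

$$\Psi(x,y)=\min_{z\in[0,1]}\{\mathrm{kl}(z,y)+4|x-z|\}.$$

Taking $z=y$ gives $\Psi\le4|x-y|\le4$. The map $z\mapsto2(z-y)^2$ is 4-Lipschitz, so (P1) gives $\Psi\ge2(x-y)^2$.

Property (P6) also holds for $\Psi$. Indeed, apply (P6) to the pointwise minimizer $z(V,V')$, which is unique and measurable, and use $|\mu V-\mu z|\le\mu|V-z|$.

Consider the probability measures $\mu_t\varphi=E[W_t\varphi]$ and $\bar\mu_t\varphi=E[W_{t-1}\pi_t\varphi]$ on $(F_t,D_t)$. Both give $(H_t,D_t)$ its law under $Q_s$. Their conditional laws of $U_{1:t}$ are the two laws in the definition of $h_t$. Hence $h(\mu_t,\bar\mu_t)=h_t$.

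Put $e_t^2=\mu_t\Psi(g_t,g_t^s)$ and $\bar e_t^2=\bar\mu_t\Psi(g_t,g_t^s)$, with $\bar e_{T+1}=0$. Apply (P6) for $\Psi$ at the transition, and again with both measures equal to $\pi_{t+1}$. Apply (P5) to $\sqrt\Psi\le2$. We obtain

$$e_t^2\le b_t+\bar e_{t+1}^2,\qquad\bar e_t\le e_t+2h_t.$$

Since $\sqrt{b+(x+y)^2}\le\sqrt{b+x^2}+y$ for $y\ge0$, backward induction gives

$$e_t\le\Big(\sum_{j\ge t}b_j\Big)^{1/2}+2\sum_{j>t}h_j.$$

By (5), $d_t=(\bar\mu_t-\mu_t)(g_t-g_t^s)$. Therefore (P5) gives

$$|d_t|\le\frac{h_t(\bar e_t+e_t)}{\sqrt2}\le\sqrt2\,h_t\Big(\sqrt B+h_t+2\sum_{j>t}h_j\Big).$$

Sum over $t$ and take the supremum over $Y$. Optimality of the coefficient is shown in B.6. ∎

### B.3 Proof of Theorem 2

Fix $\eta\in(0,1)$ and replace $Y$ by $(1-\eta)/2+\eta Y$. This multiplies $\theta-\theta_s$ by $\eta$ and puts all regressions in $J=[(1-\eta)/2,(1+\eta)/2]$. Set

$$L=\log\frac{1+\eta}{1-\eta},\qquad N=2L\sqrt{\frac{1+2e^L}3}.$$

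On $J^2$ we have $\mathrm{kl}\le\eta L$. For $v=(x,y)$ and $\bar v=(\bar x,\bar y)$ in $J^2$, and $c\ge0$, define

$$\Omega_c(v)=x-y+c\,\mathrm{kl}(v),$$

$$\mathcal R(v,\bar v)=\mathrm{kl}(v)-\mathrm{kl}(\bar v)-\nabla\mathrm{kl}(\bar v)\cdot(v-\bar v).$$

The remainder $\mathcal R$ vanishes when both points lie on the diagonal, so it does not control $|v-\bar v|$. It does control the changes that we need.

**Lemma 2.** We have $\mathcal R\ge0$, and

$$|\Omega_c(\bar v)|\le(1+Nc)\sqrt{\mathrm{kl}(\bar v)/2},$$

$$|\Omega_c(v)-\Omega_c(\bar v)|\le(1+Nc)\sqrt{2\mathcal R(v,\bar v)}.$$

*Proof.* The first bound follows from (P1), $\mathrm{kl}\le\eta L$, and $2\eta L\le L^2\le N^2$.

For the second, write $x_1=x$ and $x_0=1-x$, and similarly for $y,\bar x,\bar y$. Put

$$r_i=x_i/y_i,\qquad\bar r_i=\bar x_i/\bar y_i,\qquad z_i=y_i\bar r_i,$$

$$\xi_i=x_i-z_i,\qquad s_i=(x_i+2z_i)/3.$$

Differentiation and (P2) give

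$$\mathcal R=\sum_i\{x_i\log(x_i/z_i)-x_i+z_i\}\ge\frac12\sum_i\frac{\xi_i^2}{s_i}.\tag{6}$$

Direct expansion shows that $(x-y)-(\bar x-\bar y)=\bar y_1\xi_1-\bar y_0\xi_0$. Also $\sum_i\bar y_i^2s_i\le\sum_i(x_i+2y_i)/3=1$. By (6) and Cauchy–Schwarz,

$$|(x-y)-(\bar x-\bar y)|\le\sqrt{2\mathcal R}.\tag{7}$$

Let $\ell_i=\log r_i$ and $\bar\ell_i=\log\bar r_i$, all of which lie in $[-L,L]$. The function

$$\zeta(u)=\frac u{1-e^{-u}}=\frac u2+\frac u2\coth\frac u2,\qquad\zeta(0)=1,$$

is 1-Lipschitz. We have $\xi_i\zeta(\ell_i-\bar\ell_i)=x_i(\ell_i-\bar\ell_i)$. Moreover, the identity $\bar r_0\xi_1+\bar r_1\xi_0=(\bar r_0-\bar r_1)(x-\bar x)$ gives

$$\sum_i\xi_i\zeta(\bar\ell_{1-i}-\bar\ell_i)=(x-\bar x)(\bar\ell_0-\bar\ell_1).$$

Subtracting, we find

$$\mathrm{kl}(v)-\mathrm{kl}(\bar v)=\sum_i\xi_i\big\{\zeta(\ell_i-\bar\ell_i)-\zeta(\bar\ell_{1-i}-\bar\ell_i)\big\}.$$

Each expression in braces has absolute value at most $2L$. Since $\sum_is_i\le(1+2e^L)/3$, (6) gives $|\mathrm{kl}(v)-\mathrm{kl}(\bar v)|\le N\sqrt{2\mathcal R}$. Combine this with (7). ∎

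Now fix $\nu>0$ and put

$$m=\eta(1+w+\nu L),\qquad\lambda=\frac{S^2(1+N\nu)^2}{4\nu}+\frac m3.$$

When $K=0$, read $k/\sqrt K$ as zero below.

**Lemma 3 (One decision).** Let $p,p^s,\pi$ be probability measures with $\alpha=d\pi/dp^s\le w$ and $k=\mathrm{Var}_{p^s}(\alpha)\le K$. Let $v$ be a $J^2$-valued function of the action, and let $\bar v=\pi v$. If

$$\frac{2\nu\sqrt w}S\le c\le c'\le\nu,\qquad c'-c=\frac{\nu k}{S\sqrt K},$$

then

$$\Omega_c(\bar v)\le p[\alpha\,\Omega_{c'}(v)]+\lambda\,\mathrm{KL}(p\|p^s).$$

*Proof.* Put $\varphi=\alpha\Omega_{c'}(v)$ and $\Gamma=\pi\mathcal R(v,\bar v)$. The linear term in $\mathcal R$ has mean zero under $\pi$. Hence

$$G:=p^s\varphi-\Omega_c(\bar v)=(c'-c)\mathrm{kl}(\bar v)+c'\Gamma\ge\frac\nu S\Big(\frac{k\,\mathrm{kl}(\bar v)}{\sqrt K}+2\sqrt w\,\Gamma\Big).\tag{8}$$

Split $\varphi=\alpha\Omega_{c'}(\bar v)+\alpha\{\Omega_{c'}(v)-\Omega_{c'}(\bar v)\}$. Using $\alpha^2\le w\alpha$ and Lemma 2,

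$$\mathrm{sd}_{p^s}(\varphi)\le\frac{1+N\nu}{\sqrt2}\Big(\sqrt{k\,\mathrm{kl}(\bar v)}+2\sqrt{w\Gamma}\Big).$$

By Cauchy–Schwarz, the square of the last parenthesis is at most $S$ times the parenthesis in (8). Therefore

$$\mathrm{Var}_{p^s}(\varphi)\le\frac{S^2(1+N\nu)^2}{2\nu}\,G=2(\lambda-m/3)\,G.$$

Also $p^s\varphi\le\eta+\nu\eta L$ and $-\varphi\le w\eta$, so $p^s\varphi-\varphi\le m$. Apply (P3) to $(p^s\varphi-\varphi)/\lambda$, and then (P4). This gives

$$p^s\varphi-p\varphi\le\lambda\,\mathrm{KL}(p\|p^s)+G,$$

which is the claim. ∎

*Proof of the bounds in (a) and (b).* Define

$$c_t=\frac\nu S\Big(2\sqrt w+\sum_{j\le t}\frac{k_j}{\sqrt K}\Big),\qquad u_t=E[W_{t-1}c_{t-1}\mathrm{kl}(V_t,V_t^s)].$$

The weight $c_t$ is a function of $H_t$, and $c_t\le\nu$ by Assumption 1.

Apply Lemma 3 given $F_t$, with $v=(g_t,g_t^s)$, $c=c_{t-1}$ and $c'=c_t$. Multiply by $W_{t-1}$ and take expectations. With $d_t$ as in (5),

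$$d_t\le E[W_tc_t\,\mathrm{kl}(g_t,g_t^s)]-u_t+\lambda a_t.$$

By (P6), the expectation on the right is at most $u_{t+1}+\nu b_t$. Summing over $t$ and using $u_1\ge0$,

$$\sum_td_t\le u_{T+1}+\lambda A+\nu B.\tag{9}$$

Here $u_{T+1}=0$. On the original scale of $Y$, (9) reads

$$\eta(\theta-\theta_s)\le\frac{S^2A}{4\nu}+\nu\Big(B+\frac{N^2S^2A}4+\frac{\eta LA}3\Big)+\frac{NS^2A}2+\frac{\eta(1+w)A}3.$$

Take the infimum over $\nu$ and use $S^2\ge4w\ge4$. We obtain $\theta-\theta_s\le\eta^{-1}S\sqrt{AB}+C_\eta S^2A$, where

$$C_\eta=\frac1\eta\Big(\sqrt{\frac{N^2}4+\frac{\eta L}{12}}+\frac N2\Big)+\frac16.$$

Replacing $Y$ by $1-Y$ gives the other sign. For $\eta=1/2$ we have $L=\log3$, $N<3.36$ and $C_\eta<7$. Optimality of the leading coefficient is shown in B.6.

*Proof of (c).* Repeat the argument with every $g_t^s$ and $V_t^s$, including $V_{T+1}^s$, replaced by $1/2$. The transition step now follows from convexity of $\mathrm{kl}(\cdot,1/2)$, so the term $\nu B$ disappears from (9).

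For the exact model $EW_t=1$. Hence $u_{T+1}\le\nu\log2\le\nu$, and $\sum_td_t$ telescopes to $EV_1-E[W_TY]$, which is again the bias. The bound therefore also holds with $B$ replaced by one. Take the smaller bound and the supremum over $Y$. ∎

### B.4 Proof of Theorem 3

**A family of long models.** Reveal $D_1,X_2,D_2,\dots,X_{T+1}$ one at a time, given $X_1$. Let $q$ be a $(0,1)$-valued martingale for this filtration under the observed law, with constant initial value $q_0$.

Draw $U\sim\mathrm{Bernoulli}(q_0)$ independently of $X_1$. At a step where the martingale moves from $q$ to $q'$, multiply the observed kernel by $q'/q$ if $U=1$, and by $(1-q')/(1-q)$ if $U=0$.

These positive factors define probability kernels, and they telescope. The observed law is therefore preserved, and $q$ is the posterior probability of $U=1$. By (P1), the conditional information at such a step is

$$E[\mathrm{kl}(q',q)\mid\text{past}]\le\frac{\mathrm{Var}(q'\mid\text{past})}{q(1-q)}.\tag{10}$$

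Suppose all moves at decisions precede all moves at transitions. Let $\bar q$ be the value between these two phases, and let $q_*$ be the final value. Intervening removes the decision factors, so

$$\frac{dQ}{dQ_s}=q_0\frac{q_*}{\bar q}+(1-q_0)\frac{1-q_*}{1-\bar q}=1+\frac{(q_0-\bar q)(q_*-\bar q)}{\bar q(1-\bar q)}.\tag{11}$$

In this proof $q$ moves only at decisions and at the last transition. Write $q_t$ for its value after $D_t$. For a function $\beta(H_T,D_T)\in[0,1]$, take

$$q_*=q_T+\beta\,\mathrm{sign}(q_0-q_T)\,q_T(1-q_T)(Y-g_T^s).$$

Then (10), (11) and condition (i) give

$$\theta-\theta_s\ge\frac\delta2E_{Q_s}\big[\beta|q_0-q_T|\big],\qquad B\le E_{Q_s}[\beta^2q_T].\tag{12}$$

Reversing the last move reverses the sign of the bias.

It remains to choose $(q_t)$ and $\beta$. Let $M_t=\sum_{j\le t}(\alpha_j-1)$, which is a martingale under the observed law. Under $Q_s$, its $t$-th increment has conditional mean $k_t$ and conditional variance at most $wk_t$. Below, $c$ and $C$ depend only on $(w,\delta)$.

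**The product term.** Take $q_0=1/2$, $\beta=\min(1,\sqrt{B_0})$ and $\epsilon\in(0,1]$.

Suppose first that $K_0\ge9w$. Let $\tau<T$ be the first date at which $|M_t|\ge K_0$ or $\sum_{j\le t}k_j\ge K_0$. Both quantities are at most $2K_0$ up to $\tau$. Set

$$q_t=\frac12-\frac{\epsilon M_{t\wedge\tau}}{8K_0}\in[1/4,3/4].$$

By (10), $A\le\epsilon^2/K_0$. One of the two stopping conditions holds with $Q_s$-probability at least $1/2$. Since $E_{Q_s}M_\tau=E_{Q_s}\sum_{j\le\tau}k_j$, in either case $E_{Q_s}|M_\tau|\ge K_0/2$. Thus $E_{Q_s}|q_0-q_T|\ge\epsilon/16$.

If $K_0<9w$, move only at the last decision:

$$q_T=\tfrac12+\tfrac\epsilon4\big\{1(D_T\in\mathcal S)-p_T^s(\mathcal S)\big\}.$$

Then $A\le\epsilon^2$ and $|q_0-q_T|\ge\epsilon\delta/4$.

In both cases, choose the largest $\epsilon\le1$ for which the stated bound on $A$ is at most $A_0$. Then (12) gives

$$\theta-\theta_s\ge c\min\big(1,\sqrt{(1+K_0)A_0}\big)\min(1,\sqrt{B_0}).\tag{13}$$

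**The additive term.** Take $q_0\le\delta/16$. Suppose first that $K_0\ge9w$. Put $x_t=\sqrt{q_t}$ and $\kappa=2x_0/K_0$. Run the recursion

$$q_t=q_{t-1}-2\kappa x_{t-1}(\alpha_t-1)$$

until the first date $\tau<T$ at which $x_t\le2\kappa w$, or $x_t\ge1/2$, or $\sum_{j\le t}k_j\ge K_0$. Then hold $q$ fixed until the last decision.

The stopping rules keep $q_t$ in $(0,1/2]$. By (10), these moves contribute at most $\frac{16}3\kappa^2(K_0+w)\le43q_0/K_0$ to $A$.

Let $\mathcal E=\{x_\tau\le2\kappa w\}$ and $\tilde M=M_\tau-\sum_{j\le\tau}k_j$. Concavity of the square root gives $x_\tau\le x_0-\kappa M_\tau$. Outside $\mathcal E$ there are two possibilities:

- If $x_\tau\ge1/2\ge2x_0$, then $M_\tau\le-K_0/2$.
- If $\sum_{j\le\tau}k_j\ge K_0$, then $x_\tau>0$ implies $M_\tau<K_0/2$.

Either way, $\tilde M\le-K_0/2$. Since $E_{Q_s}\tilde M^2\le w(K_0+w)$, Chebyshev's inequality gives $Q_s(\mathcal E)\ge1-40/81>1/2$. On $\mathcal E$ we have $q_{T-1}\le16w^2q_0/K_0^2\le q_0$.

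If $K_0<9w$, skip this phase and let $\mathcal E$ be the whole space.

Replacing $\mathcal S$ by its complement where necessary, assume $\pi_T(\mathcal S)\ge1/2$. Put $\rho=\min(B_0,1/2)$. On $\mathcal E$, set $q_T=\rho q_{T-1}$ when $D_T\in\mathcal S$. When $D_T\notin\mathcal S$, use the value that preserves the conditional mean, which is at most $q_{T-1}/\delta<1$. Outside $\mathcal E$, make no move.

By (10), the last decision costs at most $2q_{T-1}/\delta$ on $\mathcal E$. In both cases, therefore, $A\le Cq_0/(1+K_0)$.

Let $\beta$ be the indicator of $\mathcal E\cap\{D_T\in\mathcal S\}$. By (12), $B\le B_0$ and $\theta-\theta_s\ge\delta q_0/16$. Choosing $q_0$ as large as these constraints allow gives

$$\theta-\theta_s\ge c\min\{1,(1+K_0)A_0\}.\tag{14}$$

The better of the two models in (13) and (14) proves the theorem. ∎

### B.5 Proof of Theorem 4

Condition on the training sample, and let $M_t=\sum_{j\le t}\hat W_j(\hat V_{j+1}-\hat g_j)$.

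Apply Theorem 2(a) with the observed kernels as the long model and the fitted kernels as the short model. By the chain rule, the two weighted losses sum to at most $\bar W\varepsilon$. Hence

$$|E[\hat V_1+M_T]-\theta_s|\le(\hat S+7\hat S^2)\bar W\varepsilon.\tag{15}$$

To bound the effect of clipping, we use the stopping argument behind the John–Nirenberg inequality. Under $\hat P$, $M$ is a martingale with increments bounded by $\bar W$. When the fitted model is run with policy $\pi$, the terms $\hat V_{j+1}-\hat g_j$ are among the increments of a $[0,1]$-valued martingale. Using $\hat W_j^2\le\bar W\hat W_j$ and changing measure,

$$E_{\hat P}[(M_T-M_t)^2\mid H_{t+1}]\le\bar W\hat W_t/4\le\bar W^2/4.\tag{16}$$

Mark the successive dates at which $M$ has moved by at least $\bar W$ since the previous mark, and let $R$ count them. Then $|M_T|\le\bar W(2R+1)$. By (16) and Kolmogorov's maximal inequality, $\hat P(R\ge j)\le4^{-j}$.

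With $j_n=\lceil\log_4n\rceil$, summing a geometric series gives

$$E_{\hat P}e^{(R-j_n)_+}\le1+\frac{e-1}{4-e}\,4^{-j_n}\le1+\frac{3}{2n}.$$

By (P3),

$$E(|M_T|-L_n)_+\le2\bar W\,E(R-j_n)_+\le2\bar W\varepsilon+3\bar W/n.$$

Add this to (15) and use $\hat S\ge2$ to obtain the bias bound.

Taking $t=0$ in (16) gives $\|M_T\|_{\hat P}\le\sqrt{\bar W}/2$. By (P5) and (P1), $\mathrm{sd}(\psi)\le\frac12+\sqrt{\bar W}/2+L_n\sqrt\varepsilon$. This implies the stated bound because $\bar W\ge1$.

Under the asymptotic conditions, the bias is $o_P(n^{-1/2})$ and $|\psi|=O(\log n)$. Conditionally on the training sample, the Berry–Esseen theorem gives normality, and Chebyshev's inequality gives $\hat\sigma^2/\mathrm{Var}(\psi)\to1$ in probability. The coverage statement follows. ∎

### B.6 Proof of Theorem 5 and optimality of the leading coefficients

Theorem 1 gives (4), because $\Lambda\le T\sqrt{wa}$ and $B\le Tb$. Theorem 2(c), with $K=wT$ and $S\le3\sqrt{wT}$, gives the upper bound in the second statement.

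For the lower bounds, let all $D_t$ and $X_t$ be independent fair signs, and let the policy always choose $+1$. Then $w=2$ and $k_t=1$. We use the construction of B.4 and specify $q$ along the path of $+1$ decisions. After a decision $-1$, $q$ makes the opposite move and is then frozen. Put $n=\lfloor T/2\rfloor$.

**The product term.** Let $\epsilon=\min(1,n\sqrt a)$ and $\beta=\min(\sqrt b,n^{-1/2})$. During the first $n$ decisions take $q_t=1/2-\epsilon t/(4n)$. At each of the next $n$ transitions, add $\beta X_{t+1}/16$, stopping once the net displacement in this phase reaches $1/16$ in absolute value. By (10), $a_t\le a$ and $b_t\le b$.

Let $\Sigma_n$ be the sum of these $n$ signs. Since $1/\beta\ge\sqrt n$,

$$E_{Q_s}|q_*-q_n|\ge\frac\beta{16}E\min(|\Sigma_n|,\sqrt n)\ge c\beta\sqrt n,$$

where the last step uses the Paley–Zygmund inequality. By (11),

$$\mathrm{TV}(Q,Q_s)\ge c\min(1,T\sqrt a)\min(1,\sqrt{Tb}).$$

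**The additive term.** Take $q_0\le1/4$ and $\rho\in(0,1/2]$. Set

$$q_t=q_0\Big(\frac{n+3-t}{n+3}\Big)^2\quad(t\le n),\qquad q_t=\frac{q_{t-1}}2\quad(n<t<T),\qquad q_T=\rho q_{T-1}.$$

At each decision, the right side of (10) is at most $18q_0/(n+3)^2\le72q_0/T^2$. Use the last move of B.4 with $Y=1(X_{T+1}=1)$ and $\beta=1$ on the path of $+1$ decisions. Then $b_T\le q_T$, and the bias is at least $q_0/8$.

The choices $q_0=\min(1/4,T^2a/72)$ and $\rho=\min(1/2,b)$ give $\mathrm{TV}(Q,Q_s)\ge c\min(1,T^2a)$. Together with the product term, this proves Theorem 5.

The choices $q_0=1/4$ and $\rho=1/2$ give the example of the Introduction. All long propensities lie in $[1/4,3/4]$, and $q_T\le2^{-T/2}$. For two binary variables, the right side of (10) is exactly the conditional $R^2$.

**Leading coefficients.** Take $q_t=1/2-\epsilon t/T$ and $q_*=q_T+\beta X_{T+1}$. Let $\epsilon\to0$ and then $\beta\to0$. By (11) and Taylor expansion,

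$$\mathrm{TV}(Q,Q_s)\sim2\epsilon\beta,\qquad\Lambda\sim\epsilon,\qquad A\sim2\epsilon^2/T,\qquad B\sim2\beta^2.$$

The terms $\Lambda^2$ and $S^2A$ are negligible in this limit. Hence $\mathrm{TV}/(\Lambda\sqrt B)\to\sqrt2$, which completes Theorem 1. With $K=T$ we also have $\mathrm{TV}/(S\sqrt{AB})\to\sqrt T/(\sqrt T+2\sqrt2)$. Letting $T\to\infty$ completes Theorem 2(b). ∎

## References

Assaad, S., S. Zeng, H. Pfister, F. Li and L. Carin (2021). Hölder bounds for sensitivity analysis in causal reasoning. arXiv:2107.04661.

Aumann, R. and M. Maschler (1995). *Repeated Games with Incomplete Information*. MIT Press.

Bang, H. and J. Robins (2005). Doubly robust estimation in missing data and causal inference models. *Biometrics* 61.

Boucheron, S., G. Lugosi and P. Massart (2013). *Concentration Inequalities*. Oxford University Press.

Bruns-Smith, D. (2021). Model-free and model-based policy evaluation when causality is uncertain. *ICML*.

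Chernozhukov, V., D. Chetverikov, M. Demirer, E. Duflo, C. Hansen, W. Newey and J. Robins (2018). Double/debiased machine learning for treatment and structural parameters. *Econometrics Journal* 21.

Chernozhukov, V., C. Cinelli, W. Newey, A. Sharma and V. Syrgkanis (2026). Long story short: Omitted variable bias in causal machine learning. *Review of Economics and Statistics*. arXiv:2112.13398.

Chernozhukov, V., W. Newey, R. Singh and V. Syrgkanis (2022). Automatic debiased machine learning for dynamic treatment effects and general nested functionals. arXiv:2203.13887.

Cinelli, C. and C. Hazlett (2020). Making sense of sensitivity: Extending omitted variable bias. *Journal of the Royal Statistical Society B* 82.

Foster, D., A. Block and D. Misra (2024). Is behavior cloning all you need? Understanding horizon in imitation learning. *NeurIPS*.

Jiang, N. and L. Li (2016). Doubly robust off-policy value evaluation for reinforcement learning. *ICML*.

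Jiang, Z., L. Wei and M. Kocaoglu (2023). Approximate causal effect identification under weak confounding. *ICML*.

Jin, Y., Z. Ren and Z. Zhou (2022). Sensitivity analysis under the f-sensitivity models. arXiv:2203.04373.

Jung, Y. and B. Kang (2026). Information-theoretic causal bounds under unmeasured confounding. arXiv:2601.17160.

Kallus, N. and A. Zhou (2020). Confounding-robust policy evaluation in infinite-horizon reinforcement learning. *NeurIPS*.

Kausik, C., Y. Lu, K. Tan, M. Makar, Y. Wang and A. Tewari (2022). Offline policy evaluation and optimization under confounding. arXiv:2211.16583.

Kent, J. (1983). Information gain and a general measure of correlation. *Biometrika* 70.

Namkoong, H., R. Keramati, S. Yadlowsky and E. Brunskill (2020). Off-policy policy evaluation for sequential decisions under unobserved confounding. *NeurIPS*.

Nazarov, F., S. Treil and A. Volberg (1999). The Bellman functions and two-weight inequalities for Haar multipliers. *Journal of the American Mathematical Society* 12.

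Robins, J. (1986). A new approach to causal inference in mortality studies with a sustained exposure period. *Mathematical Modelling* 7.

Shu, K. (2021). Causal channels. arXiv:2103.02834.

Tan, Z. (2025). Sensitivity models and bounds under sequential unmeasured confounding in longitudinal studies. *Biometrika* 112.

Yen, Y.-M. (2026). Quantifying omitted variable bias in nonlinear instrumental variable estimands. arXiv:2604.03544.
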